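\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\exc}{\textup{exc}}
\newcommand{\tsp}{\textup{tsp}}
\newcommand{\del}{\delta}
\newcommand{\bdel}{\widehat{\delta}}
\newcommand{\Fork}{\textup{\texttt{Fork}}}
\newcommand{\Pair}{\textup{\texttt{Pair}}}

\title{A short proof of the $\frac54$ bound for TSP walks in subcubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Wigal, Yoo, and Yu that a simple 2-connected subcubic graph with $n$ vertices, $n_2$ of them of degree 2, has a TSP walk of length at most $\frac{5n+n_2}{4}-1$, and that such a walk can be found in quadratic time. The proof is an induction that deletes one vertex of degree 2 at each step, and it needs no analysis of equality cases. The same induction is the algorithm, and it also yields the known description of the extremal graphs.
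\end{abstract}

\section{Introduction}\label{sec:intro}

In the \emph{graphic Travelling Salesperson Problem} (graphic TSP), one is given a connected graph $G$ and seeks a shortest closed walk that visits every vertex. A closed walk visiting every vertex is called a \emph{TSP walk}, and $\tsp(G)$ denotes the least length of one. The algorithm of Christofides \cite{C76} and Serdyukov \cite{S78} approximates $\tsp(G)$ within a factor of $\frac32$. Seb\H{o} and Vygen \cite{SV14} achieved the factor $\frac75$, and a recent preprint of Gupta, Sohrabi, and Tun\c{c}el \cite{GST26} lowers it to $\frac{89}{64}$.

More is known for \emph{subcubic} graphs (maximum degree at most 3) and \emph{cubic} graphs (all degrees equal to 3). The factor $\frac43$ was obtained for 2-connected cubic graphs by Boyd, Sitters, van der Ster, and Stougie \cite{BSSS14}, and for subcubic graphs by M\"omke and Svensson \cite{MS11}. Write $n(G)$ for the number of vertices of $G$ and $n_2(G)$ for the number of those with degree 2. Following improvements in the cubic case \cite{CL15,CLS15}, Dvo\v{r}\'ak, Kr\'al', and Mohar \cite{DKM17} proved $\tsp(G)\le\frac{9n(G)+2n_2(G)}{7}-1$ for simple 2-connected subcubic graphs and conjectured the sharp bound. Their conjecture was settled by Wigal, Yoo, and Yu.

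\begin{theorem}[Wigal, Yoo, and Yu \cite{WYY23}]\label{thm:tspwalk}
Every simple 2-connected subcubic graph $G$ has a TSP walk of length at most $\frac{5n(G)+n_2(G)}{4}-1$, and such a walk can be computed in $O(n(G)^2)$ time.
\end{theorem}

They also determined the graphs attaining the bound. Hwang \cite{H26} has since treated spanning walks with prescribed ends, using the results of \cite{WYY23} as a black box. We know of no proof of Theorem~\ref{thm:tspwalk} outside \cite{WYY23}. In this paper we give a much shorter one, and we also recover the extremal graphs (Theorem~\ref{thm:extremal}).

Like \cite{DKM17,WYY23}, we work with even covers. An \emph{even cover} of a graph $G$ is a spanning subgraph $F$ whose components are cycles and isolated vertices. If $F$ has $c$ cycles and $i$ isolated vertices, its \emph{excess} is $\exc(F)=2c+i$. The least excess of an even cover of $G$ is denoted by $\exc(G)$.

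\begin{prop}[Dvo\v{r}\'ak, Kr\'al', and Mohar \cite{DKM17}]\label{prop:walk}
If $G$ is a connected subcubic graph, then $\tsp(G)=n(G)+\exc(G)-2$. From an even cover $F$, a TSP walk of length $n(G)+\exc(F)-2$ can be computed in linear time.
\end{prop}

\begin{proof}
Let $F$ have $c$ cycles and $i$ isolated vertices. Connect its components by $c+i-1$ edges of $G$, take each of these edges twice, and follow an Euler tour. The length is $(n(G)-i)+2(c+i-1)=n(G)+\exc(F)-2$. Conversely, the edges that a TSP walk uses an odd number of times form an even cover $F$. The other edges of the walk are used at least twice and connect the components of $F$, so the same count is a lower bound on its length.
\end{proof}

Our task is therefore to prove, constructively, that
\begin{equation}\label{eq:goal}
\exc(G)\le\frac{n(G)+n_2(G)}{4}+1.
\end{equation}

The framework we use is due to \cite{WYY23}. It consists of the parameters $\del$ and $\bdel$, their additivity along chains of blocks, and the idea of adding the bounds given by two complementary routes. The three inequalities in our Theorem~\ref{thm:main} also appear there, in Theorem~2.4\,(T1), Theorem~2.4\,(T4), and Lemma~3.2. In \cite{WYY23} they are proved together with a classification of equality cases in terms of so-called $\theta$-chains. Lemma~3.2 is deduced from that classification, and the main step analyses the graph left after deleting both ends of an edge. The algorithm there uses the same decomposition, steered by a procedure that recognizes $\theta$-chains.

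What is new here is the proof of these inequalities. We put the inequality of \cite[Lemma~3.2]{WYY23} into the induction hypothesis and delete only one vertex. What remains is always a single chain, and the induction closes after three short computations. The auxiliary classification is not needed, and we do not reprove it. No result of \cite{WYY23} is assumed.

Section~\ref{sec:chains} introduces chains, states Theorem~\ref{thm:main}, and deduces \eqref{eq:goal} from it. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:extremal} treats the extremal graphs and is not needed for Theorem~\ref{thm:tspwalk}. Section~\ref{sec:algo} gives the algorithm. Throughout, graphs are simple, $[k]=\{1,\dots,k\}$, and empty sums are 0.

\section{Subcubic chains}\label{sec:chains}

Let $s$ and $t$ be vertices of a connected graph $H$. An \emph{$s$--$t$ cover} of $H$ consists of a path $P$ from $s$ to $t$ (a single vertex if $s=t$) and an even cover $F$ of $H-V(P)$. Its \emph{excess} is $\exc(F)$, so the path is free of charge. Put
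\[
w(H)=|V(H)|-\frac{|E(H)|+1}{2}.
\]
The \emph{value} of an even cover or an $s$--$t$ cover of $H$ is its excess minus $w(H)$. Define
\begin{align*}
\del(H,s,t)&=\text{the least value of an $s$--$t$ cover of $H$},\\
\bdel(H)&=\text{the least value of an even cover of $H$}.
\end{align*}

By a \emph{block} we mean a connected subcubic graph with no cut-edge. A block is \emph{trivial} if it has one vertex. We call $(s,t)$ a \emph{terminal pair} of a block $B$ if $s$ and $t$ are distinct vertices of degree 2 in $B$, or if $B$ is trivial and $s=t$ is its vertex.

A \emph{subcubic chain from $x_1$ to $y_k$} consists of disjoint blocks $B_1,\dots,B_k$ with terminal pairs $(x_1,y_1),\dots,(x_k,y_k)$, together with the edges $y_ix_{i+1}$ for $i\in[k-1]$. Whenever a chain is under discussion, we use this notation and abbreviate
\[
\del_i=\del(B_i,x_i,y_i),\qquad \bdel_i=\bdel(B_i).
\]
A chain $C$ has $k-1$ edges outside its blocks, so $w(C)=\sum_i w(B_i)$.

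\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.5pt}]
\foreach \i in {1,2,3,4}{
  \draw ({3*\i},0) ellipse (0.8 and 0.5);
  \node at ({3*\i},0) {$B_{\i}$};
  \node[v] (x\i) at ({3*\i-0.8},0) {};
  \node[v] (y\i) at ({3*\i+0.8},0) {};
  \node at ({3*\i-1.05},-0.3) {$x_{\i}$};
  \node at ({3*\i+1.05},-0.3) {$y_{\i}$};
}
\node[v,label=above:$s$] (s) at (7.5,1.4) {};
\node[v,label=below:$t$] at (9,-0.5) {};
\draw (y1)--(x2) (y2)--(x3) (y3)--(x4);
\draw (s) .. controls (3,1.4) and (1.2,1.1) .. (x1);
\draw (s) .. controls (12,1.4) and (13.8,1.1) .. (y4);
\end{tikzpicture}
\caption{The chain $B-s$. A path from $s$ can reach $t$ from the left or from the right.}
\label{fig:chain}
\end{figure}

\begin{prop}\label{prop:chain}
Let $s$ be a vertex of degree 2 in a block $B$, with neighbors $x$ and $y$. Then $B-s$ is a subcubic chain from $x$ to $y$. If $t\in V(B_j)$ has degree 2 in $B$, then $(x_j,t)$ and $(y_j,t)$ are terminal pairs of $B_j$.
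\end{prop}

\begin{proof}
Since $sx$ is not a cut-edge of $B$, the graph $B-s$ is connected. Every cut-edge of $B-s$ separates $x$ from $y$, as otherwise it would be a cut-edge of $B$. Hence deleting these cut-edges leaves blocks $B_1,\dots,B_k$ that are joined in a row by edges $y_ix_{i+1}$, with $x_1=x$ in $B_1$ and $y_k=y$ in $B_k$ (see Figure~\ref{fig:chain}).

The claims about terminal pairs are clear for trivial blocks. If $B_j$ is nontrivial, each of its vertices has at least two neighbors in $B_j$, and so meets at most one of the two edges of $B$ that leave $B_j$. Thus $x_j\ne y_j$, and both have degree 2 in $B_j$ and degree 3 in $B$. A vertex $t\in V(B_j)$ of degree 2 in $B$ therefore differs from both, and has degree 2 in $B_j$.
\end{proof}

There are three natural ways to assemble covers of the blocks $B_i$ into a cover of $B$: go from $s$ to $t$ from the left, go from the right, or go all the way around.

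\begin{prop}\label{prop:glue}
In the setting of Proposition~\ref{prop:chain}, let $t\in V(B_j)$ and put
\[
\lambda_j=\sum_{i<j}\del_i+\sum_{i>j}\bdel_i,\qquad
\rho_j=\sum_{i<j}\bdel_i+\sum_{i>j}\del_i.
\]
Then
\begin{align}
\del(B,s,t)&\le\lambda_j+\del(B_j,x_j,t),\tag{L}\label{eq:L}\\
\del(B,s,t)&\le\rho_j+\del(B_j,y_j,t),\tag{R}\label{eq:R}\\
\bdel(B)&\le 2+\textstyle\sum_{i}\del_i.\tag{O}\label{eq:O}
\end{align}
\end{prop}

\begin{proof}
As $s$ has degree 2, we have $w(B)=w(B-s)=\sum_i w(B_i)$. Take an $x_i$--$y_i$ cover of $B_i$ for each $i<j$, an $x_j$--$t$ cover of $B_j$, and an even cover of $B_i$ for each $i>j$. Adding $s$, the edge $sx_1$, and the edges $y_ix_{i+1}$ for $i<j$ gives an $s$--$t$ cover of $B$, whose value is the sum of the values of the pieces. This proves \eqref{eq:L}, and \eqref{eq:R} is its mirror image.

For \eqref{eq:O}, take an $x_i$--$y_i$ cover of every $B_i$, and add $s$ and all edges outside the blocks. The $k$ paths merge into one cycle, which adds 2 to the excess.
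\end{proof}

The statement we prove by induction bounds the total value of two covers of a block.

\begin{theorem}\label{thm:main}
Let $(s,t)$ and $(s,t')$ be terminal pairs of a block $B$. Then
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} $\del(B,s,t)+\del(B,s,t')\le\begin{cases}-1&\text{if }t=t',\\-2&\text{if }t\ne t',\end{cases}$
\item\label{P2} $\del(B,s,t)+\bdel(B)\le0$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:exc}
Every simple 2-connected subcubic graph $G$ satisfies \eqref{eq:goal}.
\end{cor}

\begin{proof}
Let $e=xy$ be any edge. Subdividing $e$ by a new vertex $s$ and applying Proposition~\ref{prop:chain} shows that $G-e$ is a subcubic chain from $x$ to $y$. Since $2|E(G)|=3n(G)-n_2(G)$, we have $w(G-e)=\frac{n(G)+n_2(G)}{4}$. One even cover of $G$ is obtained by joining $x_i$--$y_i$ covers of the blocks with the edges $y_ix_{i+1}$ and $e$. Another is a union of even covers of the blocks. Hence, by \ref{P2},
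\begin{equation}\label{eq:final}
\exc(G)-\frac{n(G)+n_2(G)}{4}\le\min\Big\{2+\sum_i\del_i,\ \sum_i\bdel_i\Big\}\le1+\frac12\sum_i(\del_i+\bdel_i)\le1,
\end{equation}
as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The proof is by induction on $n(B)$. If $B$ is trivial, then $\del(B,s,t)=-\frac12$ and $\bdel(B)=\frac12$, so both statements hold. Otherwise, write $B-s$ as a chain with blocks $B_1,\dots,B_k$, and let $t\in V(B_j)$. We are free to reverse the chain, which interchanges \eqref{eq:L} and \eqref{eq:R}. By induction,
\begin{equation}\label{eq:ih}
2\del_i\le-1\quad\text{and}\quad\del_i+\bdel_i\le0\qquad\text{for all }i\in[k],
\end{equation}
and \ref{P1} for the terminal pairs $(x_j,y_j)$ and $(x_j,t)$ of $B_j$ gives
\begin{equation}\label{eq:fork}
\del_j+\del(B_j,x_j,t)\le\begin{cases}-1&\text{if $B_j$ is trivial},\\-2&\text{otherwise}.\end{cases}
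\end{equation}

We first prove \ref{P1}. Let $t'\in V(B_\ell)$.

\medskip
\noindent\textbf{Case 1: $\ell=j$.} Both paths take the cheaper side. By \eqref{eq:ih}, $\lambda_j+\rho_j=\sum_{i\ne j}(\del_i+\bdel_i)\le0$, so we may assume $\lambda_j\le0$. Applying \eqref{eq:L} to $t$ and to $t'$ gives
\[
\del(B,s,t)+\del(B,s,t')\le\del(B_j,x_j,t)+\del(B_j,x_j,t'),
\]
and \ref{P1} for $B$ follows from \ref{P1} for $B_j$.

\medskip
\noindent\textbf{Case 2: $\ell\ne j$.} We may assume $\ell<j$. Each path goes through the block in which the other ends. That is, we add \eqref{eq:L} for $t$ to \eqref{eq:R} for $t'$:
\begin{align*}
\del(B,s,t)+\del(B,s,t')\le{}&\sum_{i<\ell}(\del_i+\bdel_i)+\big[\del_\ell+\del(B_\ell,y_\ell,t')\big]+\sum_{\ell<i<j}2\del_i\\
&+\big[\del_j+\del(B_j,x_j,t)\big]+\sum_{i>j}(\del_i+\bdel_i).
\end{align*}
The three sums are at most 0 by \eqref{eq:ih}. Each bracket is at most $-1$, by \eqref{eq:fork} and its mirror image for $t'$. So the total is at most $-2$, proving \ref{P1}.

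\medskip
For \ref{P2}, we may assume that $j\ge2$ or $k=1$. Adding \eqref{eq:L} to \eqref{eq:O} gives
\[
\del(B,s,t)+\bdel(B)\le2+\sum_{i<j}2\del_i+\big[\del_j+\del(B_j,x_j,t)\big]+\sum_{i>j}(\del_i+\bdel_i).
\]
The last sum is at most 0. If $j\ge2$, then the first sum and the bracket are each at most $-1$. If $k=1$, then $B_1$ contains both neighbors of $s$, which are distinct because $B$ is simple; so $B_1$ is nontrivial and the bracket is at most $-2$. Either way the total is at most 0. \qed

\section{Extremal examples}\label{sec:extremal}

The extremal graphs can be read off from the inequalities above. We continue to use the notation of Section~\ref{sec:proof}.

\begin{lemma}\label{lem:adjacent}
If equality holds in \ref{P1} and $t\ne t'$, then $t$ and $t'$ are adjacent.
\end{lemma}

\begin{proof}
Use induction on $n(B)$. In Case 1, equality must also hold for the terminal pairs $(x_j,t)$ and $(x_j,t')$ of $B_j$, and the induction hypothesis applies. In Case 2, equality forces $B_\ell$ and $B_j$ to be trivial, by \eqref{eq:fork}, and $j=\ell+1$, by \eqref{eq:ih}. Then $t't$ is the edge $y_\ell x_{\ell+1}$.
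\end{proof}

Let $(s,t)$ be a terminal pair of a block $B$. To \emph{substitute} $(B,s,t)$ for a vertex $v$ of degree 2 in another graph, replace $v$ by $B$, and join one former neighbor of $v$ to $s$ and the other to $t$. The \emph{$\diamond$-operation} of \cite{DKM17} is the case where $B$ is a 4-cycle and $s,t$ are opposite vertices. Adapting a term from \cite{WYY23}, we call $(B,s,t)$ \emph{minimal} if $\del(B,s,t)=-\frac12$ and $\bdel(B)=\frac12$.

\begin{lemma}\label{lem:minimal}
If $(B,s,t)$ is minimal and $B$ is nontrivial, then $B$ arises from a 4-cycle $sutvs$ by substituting minimal triples for $u$ and $v$. Consequently, substituting a minimal triple amounts to a (possibly empty) sequence of $\diamond$-operations.
\end{lemma}

\begin{proof}
Adding \eqref{eq:L} to \eqref{eq:R} gives
\[
-1\le\sum_{i\ne j}(\del_i+\bdel_i)+\del(B_j,t,x_j)+\del(B_j,t,y_j).
\]
By Theorem~\ref{thm:main}, it follows that $B_j$ is trivial and that $\bdel_i=-\del_i$ for all $i\ne j$. In particular, $k\ge2$ and $\rho_j=-\lambda_j$. Now \eqref{eq:L} and \eqref{eq:R} say that $\lambda_j,\rho_j\ge0$, so $\lambda_j=0$; that is, $\sum_{i<j}\del_i=\sum_{i>j}\del_i$. Every $\del_i$ is at most $-\frac12$, so neither sum is empty. On the other hand, \eqref{eq:O} gives $\sum_i\del_i\ge-\frac32$. Thus $k=3$, $j=2$, and $(B_1,x_1,y_1)$ and $(B_3,x_3,y_3)$ are minimal. This is the first assertion, and the second follows by induction.
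\end{proof}

\begin{theorem}[Wigal, Yoo, and Yu \cite{WYY23}]\label{thm:extremal}
A simple 2-connected subcubic graph $G$ has $\tsp(G)=\frac{5n(G)+n_2(G)}{4}-1$ if and only if $G\cong K_4$ or $G$ arises from $K_{2,3}$ by a (possibly empty) sequence of $\diamond$-operations.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:walk}, we must decide when equality holds in \eqref{eq:goal}. Sufficiency goes back to \cite{DKM17}. We have $\exc(K_4)=2$ and $\exc(K_{2,3})=3$, as required, and a $\diamond$-operation raises the right side of \eqref{eq:goal} by 1. An even cover of the new graph either passes through the new 4-cycle and isolates one of its vertices, or has components of total excess at least 2 inside it. In both cases, contracting the 4-cycle gives an even cover of the old graph with smaller excess. So equality is preserved.

Now suppose that $G$ attains equality. Assume first that $G-e$ has a cut-edge for some edge $e$, so that the chain $G-e$ has $k\ge2$ blocks. By \eqref{eq:final}, $\sum_i\del_i\ge-1$ and $\sum_i\bdel_i\ge1$. By Theorem~\ref{thm:main}, this forces $k=2$ and makes both triples $(B_i,x_i,y_i)$ minimal. As $n(G)\ge3$, one of the two blocks is nontrivial. Applying Lemma~\ref{lem:minimal} to it shows that $G$ arises from $K_{2,3}$ by substituting minimal triples for the three vertices of degree 2, and hence by $\diamond$-operations.

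Otherwise $G$ is 3-edge-connected, and hence cubic. Let $v$ be a vertex and let $B=G-v$. In any partition of $V(B)$ into two nonempty parts, one part receives at most one edge from $v$, so at least two edges join the parts. Thus $B$ is a block, and $w(B)=\frac{n(G)}{4}$. For distinct neighbors $x,y$ of $v$, closing an $x$--$y$ cover of $B$ through $v$ gives $\exc(G)\le2+\frac{n(G)}{4}+\del(B,x,y)$, so $\del(B,x,y)\ge-1$. Hence equality holds in \ref{P1} whenever $s,t,t'$ are the three neighbors of $v$ in some order. By Lemma~\ref{lem:adjacent} these neighbors are pairwise adjacent, and $G\cong K_4$.
\end{proof}

\section{Algorithm}\label{sec:algo}

Section~\ref{sec:proof} never uses the optimality of the covers of a block $B_i$. It uses only a bound on the total value of two of them. We therefore compute covers two at a time, by the following mutually recursive procedures:
\begin{itemize}
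\item $\Fork(B,s,t,t')$ returns an $s$--$t$ cover and an $s$--$t'$ cover of $B$, of total value at most $-1$ if $t=t'$ and at most $-2$ if $t\ne t'$.
\item $\Pair(B,s,t)$ returns an $s$--$t$ cover and an even cover of $B$, of total value at most 0.
\end{itemize}
For a trivial block, each returns the only covers available. Otherwise, it computes the chain $B-s$ and proceeds as follows, where $t\in V(B_j)$ and $t'\in V(B_\ell)$ as before. The labels \eqref{eq:L}, \eqref{eq:R}, and \eqref{eq:O} refer to the constructions in the proof of Proposition~\ref{prop:glue}.

\medskip
\noindent\textbf{$\Fork$ with $\ell=j$.}
\begin{enumerate}[nosep]
\item Call $\Pair(B_i,x_i,y_i)$ for all $i\ne j$.
\item Compute $\lambda_j$ with the values of the returned covers in place of $\del_i$ and $\bdel_i$. If it is positive, reverse the chain.
\item Call $\Fork(B_j,x_j,t,t')$, and build both covers by \eqref{eq:L}.
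\end{enumerate}

\medskip
\noindent\textbf{$\Fork$ with $\ell\ne j$.} Orient the chain so that $\ell<j$.
\begin{enumerate}[nosep]
\item Call $\Pair(B_i,x_i,y_i)$ for $i<\ell$ and for $i>j$, and $\Fork(B_i,x_i,y_i,y_i)$ for $\ell<i<j$.
\item Call $\Fork(B_\ell,y_\ell,x_\ell,t')$ and $\Fork(B_j,x_j,y_j,t)$.
\item Build the $s$--$t$ cover by \eqref{eq:L} and the $s$--$t'$ cover by \eqref{eq:R}, using each returned cover once.
\end{enumerate}

\medskip
\noindent\textbf{$\Pair$.} Orient the chain so that $j\ge2$ or $k=1$.
\begin{enumerate}[nosep]
\item Call $\Fork(B_i,x_i,y_i,y_i)$ for $i<j$, and $\Pair(B_i,x_i,y_i)$ for $i>j$.
\item Call $\Fork(B_j,x_j,y_j,t)$.
\item Build the $s$--$t$ cover by \eqref{eq:L} and the even cover by \eqref{eq:O}, using each returned cover once.
\end{enumerate}

\begin{prop}\label{prop:algo}
$\Fork$ and $\Pair$ are correct and run in $O(n(B)^2)$ time.
\end{prop}

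\begin{proof}
By Proposition~\ref{prop:chain}, all recursive calls are made on terminal pairs. Correctness follows by induction from the three computations in Section~\ref{sec:proof}, with each minimum replaced by the value of the corresponding returned cover.

Cut-edges can be found in linear time \cite{T74}, so a call on $B$ spends $O(n(B))$ time outside its recursive calls. It makes exactly one recursive call on each $B_i$, and these blocks partition $V(B)\setminus\{s\}$. Hence the recursion has depth at most $n(B)$. The calls at any one depth work on disjoint sets of vertices, so together they take $O(n(B))$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tspwalk}]
Choose an edge $e$ of $G$ and call $\Pair(B_i,x_i,y_i)$ on each block of the chain $G-e$. This takes $O(n(G)^2)$ time. From the output, form the two even covers of $G$ described in the proof of Corollary~\ref{cor:exc}. As in \eqref{eq:final}, the better one has excess at most $\frac{n(G)+n_2(G)}{4}+1$. Proposition~\ref{prop:walk} turns it into a TSP walk of length at most $\frac{5n(G)+n_2(G)}{4}-1$.
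\end{proof}

Finally, we recover the approximation ratio $\frac54$ of \cite{WYY23} for connected simple cubic graphs. Suppose that such a graph has $b$ cut-edges, and that the nontrivial blocks left by deleting them have $N$ vertices in all. These blocks are 2-connected and have at most $2b$ vertices of degree 2 between them. Applying Theorem~\ref{thm:tspwalk} to each, and traversing each cut-edge twice, gives a TSP walk of length at most $\frac{5N+2b}{4}+2b=\frac54(N+2b)$. Every TSP walk takes at least $N$ steps inside the blocks and at least $2b$ steps on the cut-edges, which gives the ratio.

\begin{thebibliography}{99}

\bibitem{BSSS14}
S.~Boyd, R.~Sitters, S.~van der Ster, and L.~Stougie, \emph{The traveling salesman problem on cubic and subcubic graphs}, Math. Program. 144 (2014), 227--245.

\bibitem{CL15}
B.~Candr\'akov\'a and R.~Lukot'ka, \emph{Cubic TSP -- a 1.3-approximation}, arXiv:1506.06369, 2015.

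\bibitem{C76}
N.~Christofides, \emph{Worst-case analysis of a new heuristic for the travelling salesman problem}, technical report, Carnegie-Mellon University, 1976.

\bibitem{CLS15}
J.~Correa, O.~Larr\'e, and J.~A.~Soto, \emph{TSP tours in cubic graphs: beyond 4/3}, SIAM J. Discrete Math. 29 (2015), 915--939.

\bibitem{DKM17}
Z.~Dvo\v{r}\'ak, D.~Kr\'al', and B.~Mohar, \emph{Graphic TSP in cubic graphs}, in 34th Symposium on Theoretical Aspects of Computer Science (STACS), 2017; arXiv:1608.07568.

\bibitem{GST26}
S.~Gupta, M.~Sohrabi, and L.~Tun\c{c}el, \emph{Approximating graphic TSP by $b$-matchings}, arXiv:2611.13585, 2026.

\bibitem{H26}
J.~Hwang, \emph{A 5/4 bound for graphic $s$-$t$ path TSP on subcubic graphs}, arXiv:2608.11038, 2026.

\bibitem{MS11}
T.~M\"omke and O.~Svensson, \emph{Approximating graphic TSP by matchings}, in 52nd IEEE Symposium on Foundations of Computer Science (FOCS), 2011, 560--569.

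\bibitem{SV14}
A.~Seb\H{o} and J.~Vygen, \emph{Shorter tours by nicer ears: 7/5-approximation for the graph-TSP, 3/2 for the path version, and 4/3 for two-edge-connected subgraphs}, Combinatorica 34 (2014), 597--629.

\bibitem{S78}
A.~I.~Serdyukov, \emph{O nekotorykh ekstremal'nykh obkhodakh v grafakh}, Upravlyaemye Sistemy 17 (1978), 76--79.

\bibitem{T74}
R.~E.~Tarjan, \emph{A note on finding the bridges of a graph}, Inform. Process. Lett. 2 (1974), 160--161.

\bibitem{WYY23}
M.~C.~Wigal, Y.~Yoo, and X.~Yu, \emph{Approximating TSP walks in subcubic graphs}, J. Combin. Theory Ser. B 158 (2023), 70--104. Statement numbers refer to the corrected version, arXiv:2112.06278.

\end{thebibliography}

\end{document}
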